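\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Cyclic sieving and multi-cluster multicomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades proved cyclic sieving phenomena for noncrossing multidissections of polygons in types A, B/C and D. We extend all three to multidissections in which at most $m$ edges cross pairwise, that is, from cluster complexes to multi-cluster complexes. Type D requires a new polygon model and a new Gr\"obner degeneration. From the type A result we deduce the cyclic sieving phenomenon for $m$-triangulations conjectured by Reiner and by Serrano and Stump, and its centrally symmetric analog. We also prove Rhoades's conjecture on a basis indexed by type D multidissections.
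\end{abstract}
\maketitle

\section{Introduction and Background}

Suppose that a cyclic group $C=\langle r\rangle$ of order $N$ acts on a finite set $X$, and let $X(q)\in\NN[q]$. The triple $(X,C,X(q))$ exhibits the \emph{cyclic sieving phenomenon} (CSP) of Reiner, Stanton and White \cite{RSW} if $r^d$ has exactly $X(\zeta^d)$ fixed points for every $d$, where $\zeta=\exp(2\pi i/N)$.

One of the first examples was rotation of the dissections of a regular $n$-gon $\PP_n$. These are the faces of the type A cluster complex \cite{FZY}, and Eu and Fu \cite{EF} treated the other classical types. Rhoades \cite{Rh} allowed sides as well as diagonals, with arbitrary multiplicities. The resulting \emph{multidissections} index bases of cluster algebras \cite{FZ}; they are the case $m=1$ of the objects defined in Sections 2--4. Write $[a]_q=1+q+\dots+q^{a-1}$, and let $s_\lambda$ be a Schur polynomial.

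\begin{thm}[{\cite[Theorems 2.5, 3.4, 4.6]{Rh}}]\label{old}
Rotation of the multidissections with $k$ edges exhibits the CSP with the following groups and polynomials.
\begin{enumerate}
\item Type A, in $\PP_n$: the group $\ZZ_n$ and $q^{-k}s_{(k,k)}(1,q,\dots,q^{n-1})$.
\item Type B/C, in $\PP_{2n}$: the group $\ZZ_n$ and $s_{(k)}(1,q,\dots,q^{n-1})^2$.
\item Type D, in $\PP_{2n}$: the group $\ZZ_{2n}$ and $\sum_{j\le k/2}s_{(k-j,j)}(1,q^2,\dots,q^{2n-2})\,[k-2j+1]_{q^n}$.
\end{enumerate}
\end{thm}

Parts 1 and 2 were proved by computing traces. Part 3 needed a bijective argument, and Rhoades conjectured a basis \cite[Conjecture 4.7]{Rh} which would replace it.

Ceballos, Labb\'e and Stump \cite{CLS} placed the cluster complex of a finite Coxeter group $W$ in a family of \emph{multi-cluster complexes} $\KK^m(W)$, $m\ge1$. Let $\mathbf c$ be a Coxeter word, and let $Q$ consist of $\mathbf c^m$ followed by the $\mathbf c$-sorting word for the longest element $w_0$. The faces of $\KK^m(W)$ are the sets of positions in $Q$ whose complement contains a reduced word for $w_0$. This complex is a sphere whose facets have $m\cdot\operatorname{rank}(W)$ vertices \cite{KM}, and $m=1$ gives the cluster complex. In type $A_{n-2m-1}$ the facets correspond to the \emph{$m$-triangulations} of $\PP_n$, the maximal sets of edges in which no $m+1$ edges cross pairwise. Jonsson \cite{Jo} showed that they are counted by the value at $q=1$ of
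\begin{equation}\label{cat}
\Cat_{n,m}(q)=\prod_{1\le i\le j<n-2m}\frac{[i+j+2m]_q}{[i+j]_q}
=\prod_{p=0}^{m-1}\prod_{d=2}^{h}\frac{[d+h+2p]_q}{[d+2p]_q},\qquad h=n-2m.
\end{equation}

\begin{conj}[Reiner, see \cite{Sa}; Serrano and Stump \cite{SS}]\label{conjA}
Rotation of the $m$-triangulations of $\PP_n$ exhibits the CSP with the polynomial $\Cat_{n,m}(q)$.
\end{conj}

The analogous product in type B is proposed in \cite[\S9]{CLS}. Conjecture \ref{conjA} is still listed as open in the recent paper \cite{HKP}, which proves a case of a different CSP with the same polynomial.

We prove the following results.
\begin{itemize}
\item Theorems \ref{cspA}, \ref{cspC} and \ref{cspD} extend the three parts of Theorem \ref{old} to every $m$.
\item Theorem \ref{facetA} proves Conjecture \ref{conjA}, and Theorem \ref{facetB} proves its type B analog.
\item Theorem \ref{basisD} describes the type D multi-cluster complex by crossings in a polygon and realizes it as an initial complex. In particular its minimal nonfaces have $m+1$ elements, as conjectured for all types in \cite[\S9]{CLS}.
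\item Theorem \ref{rhconj} proves Rhoades's conjecture.
\end{itemize}
We do not treat the exceptional types, and we do not obtain a CSP for facets in type D.

As in \cite{Rh}, we find a graded ring with a basis which rotation permutes, and compute a trace. In types A and B/C the bases are known \cite{JW,SW,CLS}, and the CSP for multidissections follows quickly from them. Rubey and Westbury \cite{RW} had already obtained CSPs for crossing-free perfect matchings and regular multigraphs from the invariant theory of the symplectic group. The main new points here are the passage from multidissections to facets, and the construction in type D.

We use the notation of \cite{Mac} for partitions. Thus $\ell(\lambda)$ is the number of parts of $\lambda$, and $\mu\cup\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$. For $N\ge2t+1$ let $P(N,t)$ be the polynomial ring over $\CC$ in the entries $z_{ij}=-z_{ji}$ of a skew $N\times N$ matrix, modulo the Pfaffians of size $2t+2$. The following facts are classical; see \cite[Chapter 6]{We} and \cite{BH}.
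\begin{itemize}
\item $P(N,t)$ is a Gorenstein domain of dimension $t(2N-2t-1)$. Its degree $k$ part has $GL_N$-character $\sum s_{\mu\cup\mu}$, summed over $\mu\vdash k$ with $\ell(\mu)\le t$. Its canonical module is generated in degree $tN$. The generator spans a one-dimensional $GL_N$-module, so its multidegree is $(2t,\dots,2t)$.
\item For $m<n$, the coordinate ring of the $n\times n$ matrices of rank at most $m$ is Gorenstein of dimension $m(2n-m)$, and its canonical module is generated in degree $mn$. Its degree $k$ part has $GL_n\times GL_n$-character $\sum s_\lambda(x)s_\lambda(y)$, summed over $\lambda\vdash k$ with $\ell(\lambda)\le m$.
\end{itemize}
The integer $m\ge1$ is fixed throughout. If $f$ is an $\NN$-valued function on a set of edges indexing variables $z_e$, we write $z_f=\prod_e z_e^{f(e)}$.

\section{Type A}

Let $n\ge2m+1$ and label the vertices of $\PP_n$ by $0,\dots,n-1$. An \emph{edge} is a side or a diagonal, and a set of edges is \emph{crossing-free} if no $m+1$ of its members cross pairwise. An \emph{A-multidissection} is an $\NN$-valued function $f$ on the edges with crossing-free support. It has $k$ edges if its values sum to $k$. To the edge joining $i<j$ we attach $z_{ij}\in P(n,m)$.

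\begin{thm}[{\cite[Theorem 2.1]{JW}}]\label{basisA}
The monomials $z_f$, for $f$ an A-multidissection, form a basis of $P(n,m)$.
\end{thm}

Let $g_\pm\in GL_n$ send each standard basis vector to the next one, and the last to $\pm$ the first. Identifying $z_{ij}$ with $e_i\wedge e_j$ gives the following, as in \cite{Rh}.

\begin{obs}\label{obsA}
If $r$ is rotation, then $g_-z_f=z_{rf}$.
\end{obs}

\begin{thm}\label{cspA}
Let $X$ be the set of A-multidissections of $\PP_n$ with $k$ edges. Then $(X,\ZZ_n,X(q))$ exhibits the CSP, where
\[
X(q)=q^{-k}\sum_{\mu\vdash k,\ \ell(\mu)\le m}s_{\mu\cup\mu}(1,q,\dots,q^{n-1}).
\]
\end{thm}

\begin{proof}
The number of fixed points of $r^d$ is the trace of $g_-^d$ on the degree $k$ part of $P(n,m)$. The eigenvalues of $g_-$ are $\zeta^{i-1/2}$ for $0\le i<n$, so this trace is $X(\zeta^d)$.
\end{proof}

We will extract the $m$-triangulations from the pole at $T=1$ of the series
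\[
H(q,T)=\sum_{\ell(\mu)\le m}T^{|\mu|}s_{\mu\cup\mu}(x_0,\dots,x_{n-1}),\qquad x_i=q^{\,i-m+1/2}.
\]
This is the Hilbert series of $P(n,m)$ when $z_{ij}$ has degree $1$ and \emph{weight} $i+j-2m+1$. The eigenvalues of $g_-$ may also be listed as $\zeta^{i-m+1/2}$, so $H(\zeta^d,T)$ is the generating function for the A-multidissections fixed by $r^d$. Grouping these by their support gives
\begin{equation}\label{orbits}
H(\zeta^d,T)=\sum_F\ \prod_{O\subseteq F}\frac{T^{|O|}}{1-T^{|O|}},
\end{equation}
where $F$ runs over the $r^d$-stable crossing-free sets and $O$ over the $r^d$-orbits in $F$.

For $N\ge2m$ let $\Omega_N$ be the multiset union of the integer intervals $[-2p,\,2N-4m+2p]$ for $0\le p<m$. The multiplicity of $w$ in $\Omega_N$ is the minimum of $m$ and the number of edges of $\PP_N$ of weight $w$. For $N=2m$ and $N=2m+1$, the multiset $\Omega_N$ therefore lists the weights of all edges of $\PP_N$.

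\begin{lem}\label{numer}
The series $K(q,T)=H(q,T)\prod_{w\in\Omega_n}(1-q^wT)$ lies in $\NN[q^{\pm1},T]$, and $K(q,1)=\Cat_{n,m}(q)$.
\end{lem}

\begin{proof}
For each $w\in\Omega_n$, counted with multiplicity, choose a generic linear form in the variables of weight $w$. Suppose these forms vanish at a nonzero skew matrix of rank at most $2m$. Taking a limit under the weight torus and scaling, we may assume that the matrix is supported on one antidiagonal. It then has at most $m$ nonzero entries above the diagonal, and the generic forms force these to vanish, a contradiction. As $|\Omega_n|=m(2n-2m-1)=\dim P(n,m)$, the forms are a system of parameters. The ring is Cohen--Macaulay, so $K$ is the Hilbert series of the finite-dimensional quotient.

For $\ell(\lambda)\le2m$, Laplace expansion of the bialternant formula gives
\[
s_\lambda(x_0,\dots,x_{n-1})=\sum_{|J|=2m}s_\lambda(x_J)\prod_{i\in J,\,j\notin J}(1-x_j/x_i)^{-1}.
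\]
By Littlewood's identity \cite[I.5, Example 5]{Mac},
\[
H(q,T)=\sum_{|J|=2m}\ \prod_{i<j\text{ in }J}(1-Tx_ix_j)^{-1}\prod_{i\in J,\,j\notin J}(1-x_j/x_i)^{-1}.
\]
The order of the pole of the $J$-th term at $T=1$ is the number of pairs in $J$ with sum $2m-1$. This is $m$ for $J=\{0,\dots,2m-1\}$ and is smaller otherwise. Since $0$ has multiplicity $m$ in $\Omega_n$, only this term contributes to $K(q,1)$. With $h=n-2m$ we obtain
\[
K(q,1)=\frac{\prod_{w\in\Omega_n\setminus\Omega_{2m}}(1-q^w)}{\prod_{0\le i<2m\le j<n}(1-q^{j-i})}
=\prod_{p=0}^{m-1}\frac{\prod_{w=1}^{2h}(1-q^{2p+w})}{\prod_{w=1}^{h}(1-q^{2p+w})(1-q^{2p+w+1})},
\]
which cancels to the second product in \eqref{cat}.
\end{proof}

The positivity of $\Cat_{n,m}(q)$ is due to Proctor \cite{Pr}, and related sums of Schur functions were evaluated by Krattenthaler \cite{Kr}.

We need some known facts about an $m$-triangulation of $\PP_n$. It has $m(2n-2m-1)$ edges. It contains exactly $n-2m$ \emph{$m$-stars}, which are certain star polygons with $2m+1$ vertices. Any two of these have a unique \emph{common bisector}, an edge of $\PP_n$ determined by the two stars in a rotation invariant way \cite[\S\S3--4]{PS}. Finally, a centrally symmetric $m$-triangulation contains exactly $m$ diameters \cite[Corollary 2.11]{CLS}.

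\begin{thm}\label{facetA}
Let $X$ be the set of $m$-triangulations of $\PP_n$, with $\ZZ_n$ acting by rotation. Then $(X,\ZZ_n,\Cat_{n,m}(q))$ exhibits the CSP. A rotation of order $e$ has no fixed point unless $e$ divides $2m$ or $2m+1$.
\end{thm}

\begin{proof}
Let $g=r^d$ and $\omega=\zeta^d$ have order $e$.

\emph{Case 1: $e$ divides some $N\in\{2m,2m+1\}$.} The multiset $\Omega_n\setminus\Omega_N$ is a union of intervals of length $2(n-N)$, hence of complete residue systems modulo $e$. By Observation \ref{obsA} for $\PP_N$, the numbers $\omega^w$ with $w\in\Omega_N$ are the eigenvalues of a rotation of order $e$ permuting all edges of $\PP_N$. Its orbits have size $e$, except that for even $e$ the $m$ diameters of $\PP_N=\PP_{2m}$ form orbits of size $e/2$. Hence
\[
\prod_{w\in\Omega_n}(1-\omega^wT)=(1-T^e)^\alpha(1-T^{e/2})^\beta,
\]
where $\beta=0$ for odd $e$, $\beta e/2=m$ for even $e$, and $\alpha e+\beta e/2=m(2n-2m-1)$.

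A set $F$ in \eqref{orbits} has at most $m(2n-2m-1)$ edges and at most $m$ diameters. Its number of orbits is $|F|/e$ for odd $e$, and $(|F|+\#\text{diameters})/e$ for even $e$. So $F$ has at most $\alpha+\beta$ orbits, with equality exactly when it is an $m$-triangulation. In that case it has $\alpha$ orbits of size $e$ and $\beta$ of size $e/2$. Multiply \eqref{orbits} by the displayed product and let $T\to1$. Each fixed $m$-triangulation contributes $1$ and every other $F$ contributes $0$. By Lemma \ref{numer}, $|X^g|=K(\omega,1)=\Cat_{n,m}(\omega)$.

\emph{Case 2: $e$ divides neither $2m$ nor $2m+1$.} A nontrivial rotation cannot fix two stars of an $m$-triangulation. Indeed, it would fix their common bisector and so be the half turn, which fixes no polygon with an odd number of vertices. Suppose $g$ fixes an $m$-triangulation. A star with nontrivial stabilizer in $\langle g\rangle$ is the only star fixed by that stabilizer, so it is fixed by $g$. There is thus at most one such star, and $n-2m\equiv0$ or $1\pmod e$. This is excluded, so $X^g$ is empty.

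It remains to show that $\Cat_{n,m}(\omega)=0$. Put $M=n-2m-1$. Its residue $\rho$ modulo $e$ satisfies $1\le\rho\le e-2$. With congruences taken modulo $e$, the order of vanishing of the first product in \eqref{cat} at $\omega$ is
\[
\nu=\#\{1\le i\le j\le M:\ i+j\equiv M+1\}-\#\{1\le i\le j\le M:\ i+j\equiv0\}.
\]
Let $c_u$ be the number of $i\in[1,M]$ with $i\equiv u$. Counting ordered pairs, we get
\[
2\nu=\sum_uc_u^2-\sum_uc_uc_{-u}+\delta=\tfrac12\sum_u(c_u-c_{-u})^2+\delta=\min(\rho,e-1-\rho)+\delta,
\]
where $\delta=\#\{i\in[1,M]:2i\equiv M+1\}-\#\{i\in[1,M]:2i\equiv0\}$. If $e$ is even then so is $M+1$. Hence, for any $e$, a block of $e$ consecutive values of $i$ contributes nothing to $\delta$, and we may restrict to $i\in[1,\rho]$. There $2i\equiv0$ has no solution if $e$ is odd. If $e$ is even it has at most one, while $i=(\rho+1)/2$ solves $2i\equiv M+1$. Thus $\delta\ge0$ and $\nu>0$.
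\end{proof}

\section{Type B/C}

From now on $n\ge m+1$, and the vertices of $\PP_{2n}$ are labelled by the integers modulo $2n$. A \emph{C-edge} is a diameter or a centrally symmetric pair of other edges. For $x\le y<x+n$ let $[x,y]$ be the C-edge consisting of the chords $\{y,x+n\}$ and $\{x,y+n\}$, and call $y-x$ its \emph{width}. Thus $[x+n,y+n]=[x,y]$, and the diameters have width $0$.

A \emph{C-crossing} is a set of $m+1$ C-edges from which pairwise crossing chords can be chosen, one from each. A \emph{C-multidissection} is an $\NN$-valued function on the C-edges whose support contains no C-crossing. It has $k$ edges if its values sum to $k$. The $mn$ C-edges of width at least $n-m$ lie in no C-crossing. On the remaining C-edges, the sets containing no C-crossing form the complex $\KK^m(B_{n-m})$ \cite[Theorem 2.10]{CLS}.

The next two lemmas will also be used in type D.

\begin{lem}\label{normal}
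The C-crossings are exactly the sets $\{[x_0,y_0],\dots,[x_m,y_m]\}$ with
\begin{equation}\label{nf}
x_0<\dots<x_m,\qquad y_0<\dots<y_m<x_0+n,\qquad x_i\le y_i.
\end{equation}
More precisely, any $m+1$ pairwise crossing chords can be written as $\{u_i,u_i'+n\}$ with $u_0<\dots<u_m$, $u'_0<\dots<u'_m$ and $\{u_i,u_i'\}=\{x_i,y_i\}$, for numbers satisfying \eqref{nf}.
\end{lem}

\begin{proof}
Given \eqref{nf}, the chords $\{y_i,x_i+n\}$ cross pairwise. Conversely, take pairwise crossing chords. We claim that some line through the center avoids the vertices and crosses all the chords. If one chord is a diameter, turn it slightly. Otherwise, consider the directed lines through the center having one of the chords weakly on their left, and those having one weakly on their right. These two sets are closed, disjoint, and exchanged by reversing direction. So they do not cover the circle of directions, and their complement is open. This proves the claim.

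Let the line pass through the points $\xi$ and $\xi+n$ of the circumscribed circle. The chords are $\{u_i,u_i'+n\}$ with $u_i,u_i'\in(\xi,\xi+n)$. Since they cross pairwise, both sequences can be taken increasing. Put $x_i=\min(u_i,u_i')$ and $y_i=\max(u_i,u_i')$.
\end{proof}

\begin{lem}\label{gor}
Let $S=\CC[z_e:e\in E]$ be positively graded, let $I$ be a homogeneous ideal, and fix a term order. Let $\Delta$ be the join of a simplicial sphere on $E\setminus E_0$ with the full simplex on $E_0$. Suppose that its Stanley--Reisner ideal $I_\Delta$ lies in $\ini(I)$, that $S/I$ is Cohen--Macaulay of the same dimension as $S/I_\Delta$, and that the canonical module of $S/I$ is nonzero in degree $\delta=\sum_{e\in E_0}\deg z_e$. Then $I_\Delta=\ini(I)$.
\end{lem}

\begin{proof}
The ring $B=S/I_\Delta$ is Gorenstein with canonical module $B(-\delta)$. Let $c$ be its codimension and $J=\ini(I)/I_\Delta$. Then
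\[
\Ext^c_S(S/\ini(I),\omega_S)\cong\operatorname{Hom}_B(B/J,B(-\delta))=(0:_BJ)(-\delta).
\]
The graded pieces of $\Ext^c_S(-,\omega_S)$ can only grow under Gr\"obner degeneration. (See \cite{Sb}. For any positive grading, a free resolution of $S/\ini(I)$ lifts to one of $S/I$, and ranks can only drop in the limit.) So the displayed module is nonzero in degree $\delta$. This means $1\in(0:_BJ)$, that is, $J=0$.
\end{proof}

The width of a monomial is the sum of the widths of its variables, with multiplicity. We order monomials first by degree. In a given degree, the monomial of \emph{smaller} width is the larger. Among those of equal width, the one with the \emph{smaller} sum of squared widths is the larger. Remaining ties are broken lexicographically.

Let $Z$ be the matrix with rows and columns indexed by $\ZZ/n$ whose $(x,y)$ entry, for $x\le y<x+n$, is a variable $z_{[x,y]}$. The following basis was conjectured by Soll and Welker \cite{SW}, who showed that the C-crossings are initial terms of minors. It was established in \cite[Corollary 2.14]{CLS} using an enumeration of Rubey and Stump. We give a short proof as a model for type D.

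\begin{thm}\label{basisC}
The monomials $z_f$, for $f$ a C-multidissection, form a basis of $\CC[Z]$ modulo the minors of size $m+1$.
\end{thm}

\begin{proof}
Given \eqref{nf}, take the minor with rows $x_i$ and columns $y_j$. Its $(i,j)$ entry has width $y_j-x_i$ if this is nonnegative, and $y_j-x_i+n$ otherwise. So the terms of least width are those using only entries of the first kind. Among them the diagonal term alone minimizes the sum of squared widths, by the rearrangement inequality. Thus every C-crossing is an initial term. Apply Lemma \ref{gor}, with $E_0$ the set of $mn$ C-edges of width at least $n-m$. Both rings have dimension $m(n-m)+mn$.
\end{proof}

\begin{thm}\label{cspC}
Let $X$ be the set of C-multidissections of $\PP_{2n}$ with $k$ edges. Then $(X,\ZZ_n,X(q))$ exhibits the CSP, where
\[
X(q)=\sum_{\lambda\vdash k,\ \ell(\lambda)\le m}s_\lambda(1,q,\dots,q^{n-1})^2.
\]
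\end{thm}

\begin{proof}
Rotation acts on the basis of Theorem \ref{basisC} as $(g_+,g_+)\in GL_n\times GL_n$, and $g_+$ has eigenvalues $1,\zeta,\dots,\zeta^{n-1}$.
\end{proof}

\begin{thm}\label{facetB}
Let $X$ be the set of centrally symmetric $m$-triangulations of $\PP_{2n}$. Then $(X,\ZZ_n,X(q))$ exhibits the CSP, where
\[
X(q)=\prod_{p=0}^{m-1}\prod_{i=1}^{n-m}\frac{[i+p+n-m]_q}{[i+p]_q}.
\]
\end{thm}

\begin{proof}
By MacMahon's formula for plane partitions in a box, $X(q)\in\NN[q]$. An element of order $e$ in $\ZZ_n$ fixes exactly those $m$-triangulations of $\PP_{2n}$ which are invariant under a rotation of order $2e$. By Theorem \ref{facetA} there are $\Cat_{2n,m}(\omega)$ of them, where $\omega$ is any primitive $2e$-th root of unity. Separating even and odd $d$ in \eqref{cat}, with $h=2n-2m$, gives
\[
\Cat_{2n,m}(q)=X(q^2)Y(q),\qquad Y(q)=\prod_{p=0}^{m-1}\ \prod_{3\le d<h,\ d\text{ odd}}\frac{1-q^{d+2p+h}}{1-q^{d+2p}}.
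\]
All exponents in $Y$ are odd, so $Y(\omega)$ is finite and nonzero. If $e\mid m$, then $\omega^h=1$ and $Y(\omega)=1$. Otherwise $\Cat_{2n,m}(\omega)=0$ by Theorem \ref{facetA}. In both cases $X(\omega^2)=\Cat_{2n,m}(\omega)$. Every primitive $e$-th root of unity has the form $\omega^2$.
\end{proof}

The polynomial $X(q^2)$ is the product $\prod_{p,i}[d_i+h+2p]_q/[d_i+2p]_q$ of \cite[\S9]{CLS}, formed from the degrees $d_i$ and the Coxeter number $h$ of $B_{n-m}$.

\section{Type D}

A \emph{D-edge} of $\PP_{2n}$ is either a C-edge of positive width, or a diameter each of whose ends is colored blue or red. The two ends must have the same color if $m$ is odd, and different colors if $m$ is even. Let $a_x$ and $b_x$ be the diameters through $x$ whose end at $x$ is blue and red, respectively. Thus $(a_{x+n},b_{x+n})$ equals $(a_x,b_x)$ for odd $m$ and $(b_x,a_x)$ for even $m$.

A \emph{D-crossing} is a set of $m+1$ D-edges from which pairwise crossing chords can be chosen, one from each, subject to the following rule. In the cyclic sequence of the $2m+2$ endpoints, two colored ends have the same color exactly when they are an even number of steps apart. By Lemma \ref{normal}, the D-crossings are the sets \eqref{nf} in which each diameter $[x_i,x_i]$ is $a_{x_i}$ for even $i$ and $b_{x_i}$ for odd $i$, together with their images under switching all colors.

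A \emph{D-multidissection} is an $\NN$-valued function on the D-edges whose support contains no D-crossing. In counting its edges, a diameter counts once and any other D-edge counts twice. \emph{D-rotation} $r$ rotates by one step and switches all colors. For $m=1$ these are the conventions of \cite{Rh}.

Let $S$ be the polynomial ring on the D-edges, graded so that $a_x$ and $b_x$ have degree $1$ and the other variables have degree $2$. We use the term order of Section 3. Put $\sigma_{ij}=a_ib_j+a_jb_i$. For $i<j<i+n$, let $w_{ij}$ be the variable $[i,j]$ and let $z_{ij}$ be the variable $[j,i+n]$. Extend this notation to all $i,j$ with $|i-j|<n$ by requiring $z_{ij}+z_{ji}=0$ and $w_{ij}+w_{ji}=\sigma_{ij}$. In particular $w_{ii}=a_ib_i$. Then
\[
A^\pm_{ij}=\tfrac12\sigma_{ij}-w_{ij}\pm z_{ij}
\]
is skew in $i$ and $j$. The elements $A^\pm_{ij}$ ($1\le i<j\le n$) and $a_i,b_i$ ($1\le i\le n$) are a second system of homogeneous coordinates on $S$. Let $A^\pm$ be the corresponding $n\times n$ matrices and $a,b$ the corresponding columns.

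We define an ideal $I\subset S$ and put $R=S/I$.
\begin{itemize}
\item If $m=2t$, border $A^+$ by the column $a+b$ and $A^-$ by the column $a-b$, to get two skew matrices of size $n+1$. Let $I$ be generated by their Pfaffians of size $m+2$. Then
\[R\cong P(n+1,t)\otimes P(n+1,t).\]
\item If $m=2t+1$, border $A^+$ by the two columns $a$ and $b$, with a zero $2\times2$ corner. Let $I$ be generated by the Pfaffians of size $m+3$ of this matrix and the Pfaffians of size $m+1$ of $A^-$. Then
\[R\cong P(n+2,t+1)/(z_{n+1,n+2})\otimes P(n,t).\]
\end{itemize}
In each factor, the degree is the sum of the first $n$ entries of the multidegree. By the facts in Section 1, $R$ is in both cases Gorenstein of dimension $m(2n-m+1)$, with canonical module generated in degree $2mn$. For $m=1$ it is the ring $V^D(n)$ of \cite{Rh}, which comes from \cite{FZ}.

\begin{lem}\label{stable}
The ideal $I$ is stable under D-rotation and under switching the colors.
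\end{lem}

\begin{proof}
Switching colors fixes $A^\pm$ and permutes or negates the border columns. Rotation replaces the indices $1,\dots,n$ by $2,\dots,n+1$. For $1<j\le n$ we have $z_{j,n+1}=w_{1j}$ and $w_{j,n+1}=z_{1j}$, so
\begin{equation}\label{wrap}
A^\pm_{j,n+1}=\pm A^\pm_{j1}+\tfrac12(\sigma_{j,n+1}\pm\sigma_{j1}).
\end{equation}
For even $m$ the last term is $\frac12(a_1\pm b_1)(a_j\pm b_j)$. For odd $m$ it is $b_1a_j+a_1b_j$ with the upper sign and $0$ with the lower sign. So in each matrix defining $I$, the new row and column are $\pm$ the old first ones plus an $S$-linear combination of the borders. This is an invertible congruence, and it preserves ideals of Pfaffians.
\end{proof}

\begin{lem}\label{straight}
The product of the variables in a D-crossing lies in $\ini(I)$.
\end{lem}

\begin{proof}
We construct a homogeneous $G\in I$ whose initial term is singled out by width and squared width alone. By Lemma \ref{stable} we may assume that the D-crossing has the form \eqref{nf} with $1\le x_0$ and $y_m\le n$, and that its diameters are $a_{x_i}$ for even $i$ and $b_{x_i}$ for odd $i$.

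\emph{Step 1: diagrams.} A \emph{block} $\beta$ is a maximal run of consecutive indices $i$ with $x_i<y_i$. Its \emph{range} is the real interval from its first $x_i$ to its last $y_i$. The ranges, and the points $x_i$ given by diameters, are pairwise disjoint. Put $J=\sum_\beta|\beta|$ and $L=m+1+J$.

Form a list $\xi_1,\dots,\xi_L$ by going through the indices in order. For a diameter, record $x_i$. For a block, record all its $x_i$, then a marker called its \emph{cut}, then all its $y_i$. Cuts are not counted as entries.

A \emph{diagram} is a partial matching of $\{1,\dots,L\}$ in which each pair $p<p'$ is declared to be a $w$-pair or a $z$-pair. A $w$-pair has value $w_{\xi_p\xi_{p'}}$ and \emph{covers} the entries and cuts between $p$ and $p'$. A $z$-pair has value $z_{\xi_p\xi_{p'}}$ and covers those before $p$ and those after $p'$. Let $\kappa_\beta$ be the number of pairs covering the cut of $\beta$. Call the diagram \emph{good} if $\kappa_\beta\ge|\beta|$ for every $\beta$. A \emph{term} of a diagram is the product of the values of its pairs and of a factor $a_{\xi_p}$ or $b_{\xi_p}$ for each unmatched $p$.

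Let $D_0$ be the good diagram joining $x_i$ to $y_i$ by a $w$-pair for each $i$ in a block. In Steps 2 and 3 we find $G\in I$ which is a linear combination of terms of good diagrams, one term for each diagram. The term of $D_0$ will be our D-crossing, with a nonzero coefficient.

\emph{Step 2: a supply of relations.} Consider the $S$-algebra generated by $\theta_1,\dots,\theta_L,\psi,\psi^*$, where the generators square to zero and anticommute, except that $\psi\psi^*+\psi^*\psi=1$. Filter it by degree in these generators. Identify $\psi$ and $\psi^*$ with the $2\times2$ matrix units $E_{01}$ and $E_{10}$. Every element is then uniquely $\sum_U\theta_UC_U$, where $U\subseteq\{1,\dots,L\}$ and $C_U$ is a matrix over $S$. Call $C_{\{1,\dots,L\}}$ the \emph{top coefficient}. Let $\tau_0$ and $\tau_1$ be the two row sums of a matrix, and put $\tau^\pm=\tau_0\pm(-1)^m\tau_1$. Define
\[
\gamma_p=a_{\xi_p}\psi+b_{\xi_p}\psi^*,\qquad
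\Gamma=(1+\theta_1\gamma_1)\cdots(1+\theta_L\gamma_L),\qquad
B^\pm=\sum_{p<p'}(w_{\xi_p\xi_{p'}}\mp z_{\xi_p\xi_{p'}})\theta_p\theta_{p'}.
\]
Let also $\ba=\sum a_{\xi_p}\theta_p$, $\bb=\sum b_{\xi_p}\theta_p$ and $\bA^\pm=\sum_{p<p'}A^\pm_{\xi_p\xi_{p'}}\theta_p\theta_{p'}$. The commutator of $\theta_p\gamma_p$ and $\theta_{p'}\gamma_{p'}$ is the central element $-\sigma_{\xi_p\xi_{p'}}\theta_p\theta_{p'}$. So the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{bch}
\Gamma\exp(B^\pm)=\bigl(1+\ba\psi+\bb\psi^*-\tfrac12\ba\bb(\psi\psi^*-\psi^*\psi)\bigr)\exp(-\bA^\pm).
\end{equation}
Modulo $I$, the vanishing of the Pfaffians says that
\begin{align*}
&(\bA^\pm)^{t+1}=(\ba\pm\bb)(\bA^\pm)^t=0&&(m=2t),\\
&(\bA^-)^{t+1}=(\bA^+)^{t+2}=\ba(\bA^+)^{t+1}=\bb(\bA^+)^{t+1}=\ba\bb(\bA^+)^t=0&&(m=2t+1).
\end{align*}
(Repetitions and reorderings in the list only apply a linear substitution to the $\theta$'s.) Note also that $\ba\bb=\pm\ba(\ba\pm\bb)$. It follows that the coefficient $C_U$ of \eqref{bch} has all its entries in $I$ when $|U|\ge m+2$, and that $\tau^\pm(C_U)\in I$ when $|U|=m+1$. We deduce:
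\begin{quote}
$(*)$ If $\Xi$ has filtration degree at most $J$, then $\tau^\pm$ of the top coefficient of $\Xi\,\Gamma\exp(B^\pm)$ lies in $I$.
\end{quote}
Indeed, a monomial of $\Xi$ involves only the coefficient $C_U$ with $U$ complementary to its $\theta$'s. Here $|U|\ge L-J=m+1$, and $|U|\ge m+2$ if the monomial contains $\psi$ or $\psi^*$.

\emph{Step 3: the relation $G$.} Take a real parameter $\eta_\beta$ near $1$ for each block. Form $B^\pm(\eta)$ from $B^\pm$ by multiplying the value of each pair by $\eta_\beta^{1/2}$ for every cut $\beta$ which it covers. Let $\nu_\beta$ be the number of entries before the cut of $\beta$, plus the number of earlier blocks of odd size. Put $\pi_0=E_{00}$ and $\pi_1=E_{11}$, with subscripts read modulo $2$, and set
\[
K_\beta=\begin{cases}\pi_{\nu_\beta}+\eta_\beta^{-1/2}\pi_{\nu_\beta+1},&|\beta|\text{ even},\\[2pt]
\eta_\beta^{-1/2}\pi_{\nu_\beta+1}(\psi+\psi^*),&|\beta|\text{ odd}.\end{cases}
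\]
In the odd case this is a multiple of $\psi$ or of $\psi^*$. Form $\Gamma(\eta)$ by inserting each $K_\beta$ into the product $\Gamma$ at the cut of $\beta$. Let $\partial$ denote $\prod_\beta(\partial/\partial\eta_\beta)^{\lfloor|\beta|/2\rfloor}$ followed by setting all $\eta_\beta=1$. Define
\[
G=\tfrac12\sum_\pm\tau^\pm\Bigl(\text{top coefficient of }\partial\bigl(\Gamma(\eta)\exp B^\pm(\eta)\bigr)\Bigr).
\]

Conjugation by $1+\theta_p\gamma_p$ fixes the $\theta$'s and sends $\psi\mapsto\psi+b_{\xi_p}\theta_p$ and $\psi^*\mapsto\psi^*+a_{\xi_p}\theta_p$. It therefore preserves the filtration. Moving the $K_\beta$ to the left gives
\[
\Gamma(\eta)\exp B^\pm(\eta)=\Bigl(\prod_\beta K'_\beta\Bigr)\exp\bigl(B^\pm(\eta)-B^\pm\bigr)\cdot\Gamma\exp(B^\pm),
\]
where $K_\beta'$ is a conjugate of $K_\beta$. At $\eta=1$ the factor $K'_\beta$ has degree $0$ or $1$ according to the parity of $|\beta|$, and $\exp(B^\pm(\eta)-B^\pm)=1$. Each differentiation adds at most $2$ to the degree. So $\partial$ yields $\Xi\,\Gamma\exp(B^\pm)$ with $\Xi$ of degree at most $\sum|\beta|=J$, and $G\in I$ by $(*)$.

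Now expand the top coefficient of $\Gamma(\eta)\exp B^\pm(\eta)$ directly, as a sum over diagrams. A diagram with $\epsilon$ $z$-pairs contributes the product of the following:
\begin{itemize}
\item a sign which does not depend on $\pm$, and the sign $(\pm1)^\epsilon$;
\item the values of its pairs, and $\prod_\beta\eta_\beta^{\kappa_\beta/2}$;
\item the ordered product of the matrices $K_\beta$ and the matrices $\gamma_p$ for unmatched $p$.
\end{itemize}
Up to sign, the operator $\frac12\sum_\pm(\pm1)^\epsilon\tau^\pm$ is the sum of row $\epsilon\bmod2$. So we read the matrix product from left to right, starting with the index $\epsilon\bmod 2$. An unmatched entry changes the index, contributing $a_{\xi_p}$ if the index was $0$ and $b_{\xi_p}$ if it was $1$. The cut of an odd block changes the index or kills the term.

At any place in the list, the number of pairs covering it is congruent modulo $2$ to $\epsilon$ plus the number of pairs straddling it. Hence on arrival at an unmatched entry or a cut, the index is congruent to
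\[
\#\{\text{earlier entries}\}+\#\{\text{earlier cuts of odd blocks}\}+\#\{\text{pairs covering this place}\}.
\]
At the cut of $\beta$ this is $\nu_\beta+\kappa_\beta$. So the total power of $\eta_\beta$ is $\lfloor\kappa_\beta/2\rfloor$, and the term is killed if $|\beta|$ is odd and $\kappa_\beta$ is even. After applying $\partial$, only good diagrams remain. The diagram $D_0$ has coefficient $\pm\prod\lfloor|\beta|/2\rfloor!$. In $D_0$ the index on arrival at the diameter $[x_i,x_i]$ is $i\bmod2$, so the colors are as required.

\emph{Step 4: the initial term.} Consider a good diagram with nonzero term. To each pair attach a \emph{span} in $\mathbb R/n\mathbb Z$. For a $w$-pair $p<p'$ it is the interval from $\xi_p$ to $\xi_{p'}$, and it is empty if $\xi_p\ge\xi_{p'}$. For a $z$-pair it is the interval from $\max(\xi_p,\xi_{p'})$ to $\min(\xi_p,\xi_{p'})+n$. Every monomial in the term has width at least the total length of the spans.

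Fix a block $\beta$ and a pair covering its cut. Read the list cyclically. Let $u$ be the entry of the pair met first going backward from the cut, if this is one of the $x$-entries of $\beta$. Otherwise let $u$ be the left end of the range of $\beta$. Define $v$ similarly, going forward and using the $y$-entries and the right end of the range. If $u<v$, the span contains the interval from $u$ to $v$. For any $|\beta|$ such pairs we have $\sum u\le\sum_{i\in\beta}x_i$ and $\sum v\ge\sum_{i\in\beta}y_i$, since distinct pairs use distinct entries. So the spans have total length at least $\sum_{i\in\beta}(y_i-x_i)$ inside the range of $\beta$.

Summing over $\beta$, no monomial of $G$ has smaller width than the D-crossing. Equality requires that no span leave the ranges, so all pairs are $w$-pairs inside blocks. As the diagram is good, these pairs match the $x$-entries of each block bijectively with its $y$-entries. Equality further requires each $x$-entry to be at most its partner. Among such diagrams, $D_0$ alone minimizes the sum of squared widths, by the rearrangement inequality.
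\end{proof}

We now connect the polygon with the Coxeter group. Put $N=n-m+1$. Let $\sr_0,\sr_0',\sr_1,\dots,\sr_{N-2}$ be the simple reflections of $D_N$, where $\sr_0$ and $\sr_0'$ form the fork, and let $\mathbf c$ be their product in this order. Then $\mathbf c^{N-1}$ is reduced for $w_0$, so $Q=\mathbf c^n$. In the $x$-th copy of $\mathbf c$, identify $\sr_i$ with $[x,x+i]$ for $i\ge1$. Identify $(\sr_0,\sr_0')$ with $(a_x,b_x)$ for odd $x$ and with $(b_x,a_x)$ for even $x$. This accounts for all D-edges except the $mn$ of width at least $n-m$.

Moving the first letter $\sr$ of $Q$ to the end, as $w_0\sr w_0$, does not change the complex \cite[\S3]{CLS}. Conjugation by $w_0$ exchanges $\sr_0$ and $\sr_0'$ exactly when $N$ is odd, which agrees with our rule for $a_{x+n}$ and $b_{x+n}$. Hence D-rotation is an automorphism of $\KK^m(D_N)$. So is switching the colors, by the diagram automorphism.

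\begin{lem}\label{nonface}
Every minimal nonface $F$ of $\KK^m(D_N)$ contains a D-crossing.
\end{lem}

\begin{proof}
Suppose first that $F$ contains no diameter. The elements $\sr_0\sr_0',\sr_1,\dots,\sr_{N-2}$ generate a Coxeter group of type $B_{n-m}$, and reduced words for its longest element unfold to reduced words for $w_0$. So $F$ is a nonface of $\KK^m(B_{n-m})$. The identification of letters with C-edges in \cite[\S2.4]{CLS} is ours up to rotation. Thus $F$ contains a C-crossing without diameters, which is a D-crossing.

Otherwise we may assume, by symmetry, that $F$ contains the first letter $\sr_0$ of $Q$. By minimality, the complement of $F$ contains a reduced word for $\sr_0w_0$. Consider the cells $(x,y)$ with $1\le x\le y\le N-1$, ordered componentwise. Give $(x,y)$ the letter $\sr_{y-x}$ if $x<y$. Give $(x,x)$ the letter $\sr_0$ or $\sr_0'$ according as $x$ is odd or even. The linear extensions of this shifted staircase are reduced words for the shortest element $v$ of $W'w_0$, where $W'$ is generated by the simple reflections other than $\sr_0$. Since $vw_0\in W'$, we have $v\not\le\sr_0w_0$ in Bruhat order. If the complement of $F$ contained a reduced word for $v$, its Demazure product would lie strictly above $\sr_0w_0$ and so equal $w_0$. As $F$ is a nonface, it contains no such word.

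We try to build one greedily. For a cell $\alpha=(x,y)$ and $0\le d\le m$, let $\alpha+d$ be the occurrence of its letter in copy $x+d$ of $\mathbf c$. This is the D-edge $[x+d,y+d]$. If $x=y$, it is $a_{x+d}$ for even $d$ and $b_{x+d}$ for odd $d$. Going up the poset, assign to each cell $\alpha$ the least $d\le m$ which is at least the values of all smaller cells and satisfies $\alpha+d\notin F$. If this always succeeded, the chosen letters would spell a linear extension in the complement of $F$. So it fails at some cell $\alpha$.

Let $d'$ be the largest value below $\alpha$, or $0$ if there is none. Then $\alpha+d\in F$ for $d'\le d\le m$. If $d'>0$, pass to a minimal cell below $\alpha$ with value $d'$, and repeat. This produces cells $\alpha_0\le\dots\le\alpha_m$ with $\alpha_d+d\in F$ for every $d$. These D-edges satisfy \eqref{nf}, and their colors follow the parity of $d$. So they form a D-crossing.
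\end{proof}

\begin{thm}\label{basisD}
The monomials $z_f$, for $f$ a D-multidissection, form a basis of $R$. The minimal nonfaces of $\KK^m(D_{n-m+1})$ are exactly the D-crossings.
\end{thm}

\begin{proof}
Let $\Delta$ be the join of $\KK^m(D_N)$ with the simplex on the remaining $mn$ D-edges, each of which has degree $2$. Let $I_\times$ be the ideal generated by the D-crossings. By Lemmas \ref{nonface} and \ref{straight}, $I_\Delta\subseteq I_\times\subseteq\ini(I)$. We have $\dim S/I_\Delta=mN+mn=\dim R$, and the canonical module of $R$ is generated in degree $2mn$. By Lemma \ref{gor} the three ideals are equal.
\end{proof}

Write $\bar s_\lambda=s_\lambda(1,q^2,\dots,q^{2n-2})$.

\begin{thm}\label{cspD}
Let $X$ be the set of D-multidissections of $\PP_{2n}$ with $k$ edges, with $\ZZ_{2n}$ acting by D-rotation. Then $(X,\ZZ_{2n},X(q))$ exhibits the CSP, where
\begin{align*}
X(q)&=\sum_{\substack{|\lambda|+|\mu|=k\\ \ell(\lambda),\,\ell(\mu)\le m}}q^{(n+1)|\mu|}\,\bar s_\lambda\,\bar s_\mu&&\text{for even }m,\\
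X(q)&=\sum_{\substack{|\lambda|+2|\mu|=k\\ \ell(\lambda)\le m+1,\ 2\ell(\mu)\le m-1}}q^{2|\mu|}\,\bar s_\lambda\,\bar s_{\mu\cup\mu}\prod_{i=1}^m[\lambda_i-\lambda_{i+1}+1]_{q^n}&&\text{for odd }m.
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{stable} and Theorem \ref{basisD}, the number of fixed points of $r^d$ is its trace on the degree $k$ part of $R$. In the coordinates $A^\pm,a,b$, the ideal $I$ is also homogeneous for the degree in $a$ and $b$ alone. The last term of \eqref{wrap} raises this degree. So $r$ is block triangular, and its powers have the same traces as those of the linear substitution $\bar r$ obtained by dropping that term. Put $\zeta=\exp(\pi i/n)$. The eigenvalues of $g_+$ are $\zeta^{2i}$ and those of $g_-$ are $\zeta^{2i+1}$, for $0\le i<n$.

Let $m=2t$. Then $\bar r$ acts on the two factors of $R$ as $\diag(g_+,1)$ and $\diag(g_-,-1)$. The second acts in the same way as $\diag(-g_-,1)$. For each $\lambda$ with $\ell(\lambda)\le m$ there is exactly one $\nu$ such that $(\nu\cup\nu)/\lambda$ is a horizontal strip, and it has $\ell(\nu)\le t$. So the character of $P(n+1,t)$ at $\diag(y_1,\dots,y_n,1)$ is $\sum_{\ell(\lambda)\le m}s_\lambda(y)$, where $\lambda$ contributes in degree $|\lambda|$. Since $-\zeta=\zeta^{n+1}$, the first formula follows.

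Let $m=2t+1$. Then $\bar r$ acts on $P(n,t)$ as $g_-$, which accounts for the factor $q^{2|\mu|}\bar s_{\mu\cup\mu}$. On the other factor of $R$ it acts as $g_+$ together with the transposition of the two border indices, whose eigenvalues are $1$ and $\zeta^n$. The character of this factor at $\diag(y_1,\dots,y_n,v_1,v_2)$ is
\[
\sum_{\ell(\lambda)\le m+1}s_\lambda(y)\,(1-v_1v_2)\sum_{\ell(\nu)\le t+1}s_{(\nu\cup\nu)/\lambda}(v_1,v_2).
\]
The skew Schur function is nonzero exactly when $\lambda_{2i-1}\le\nu_i\le\lambda_{2i-2}$ for $1\le i\le t+1$, where $\lambda_0=\infty$. The shape then splits into two-row pieces, and the function equals
\[
\prod_{i=1}^{t+1}(v_1v_2)^{\nu_i-\lambda_{2i-1}}\,s_{(\lambda_{2i-1}-\lambda_{2i})}(v_1,v_2).
\]
The sum over $\nu_1$ cancels $1-v_1v_2$. For $i>1$ the sum over $\nu_i$ gives $[\lambda_{2i-2}-\lambda_{2i-1}+1]_{v_1v_2}$. Setting $(v_1,v_2)=(1,q^n)$ gives the second formula.
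\end{proof}

For $m=1$ this is Part 3 of Theorem \ref{old}, now proved by a trace computation. The basis which Rhoades proposed for this purpose is different from ours. We finish by proving that it is a basis too.

Let $m=1$. Then $R=V^D(n)$ is the ring generated by the $2\times2$ minors $\Delta_{ij}$ of a generic $(n+2)\times2$ matrix, modulo $\Delta_{n+1,n+2}$. Here $a_i=\Delta_{i,n+1}$ and $b_i=\Delta_{i,n+2}$. For $i,j,k\le n$ the Pl\"ucker relations give
\begin{equation}\label{pl}
a_ib_j=a_jb_i,\qquad \Delta_{ik}a_j=\Delta_{ij}a_k+\Delta_{jk}a_i,\qquad \Delta_{ik}b_j=\Delta_{ij}b_k+\Delta_{jk}b_i.
\end{equation}
For distinct $i,j\le n$ put $\phi_{ij}=a_ib_j+\Delta_{ij}$. Rhoades attaches $a_i$ and $b_i$ to the diameters. For $i<j$ he attaches $\phi_{ij}$ to the D-edge containing the chord $\{i,j\}$, and $\phi_{ji}$ to the one containing $\{j,i+n\}$. Let $\phi_f$ be the resulting product for a D-multidissection $f$.

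\begin{thm}[{\cite[Conjecture 4.7]{Rh}}]\label{rhconj}
For $n\ge2$, the elements $\phi_f$ form a basis of $V^D(n)$.
\end{thm}

\begin{proof}
By Theorem \ref{basisD} the number of $\phi_f$ in each degree equals the dimension, so it suffices to show that they span. Grade $V^D(n)$ by the degrees $\alpha=(\alpha_1,\dots,\alpha_n)$ in the first $n$ rows of the matrix. We show by induction on $n+\sum\alpha_i$ that the component $V_\alpha$ lies in their span. We allow $n=1$, where the monomials in $a_1$ and $b_1$ span. If some $\alpha_i=0$, delete the vertices $i$ and $i+n$ and use induction; the formulas for the other D-edges do not change.

So let $n\ge2$ and all $\alpha_i>0$. Let $\mathfrak j$ be the ideal generated by the elements $\phi_{i,i+1}$, with indices modulo $n$. These correspond to sides of the polygon, which cross nothing. By induction, $\mathfrak j\cap V_\alpha$ lies in the span of the $\phi_f$.

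For each $i\le n$, add $i\,b_i$ times row $n+1$ to row $i$. This induces a graded automorphism of $V^D(n)$ which fixes all $a_i$ and $b_i$ and sends $\Delta_{ij}$ to $\Delta'_{ij}=\Delta_{ij}+(j-i)a_ib_j$. By Theorem \ref{basisA} with $m=1$, the space $V_\alpha$ is therefore spanned by the monomials $M$ in the $\Delta'_{ij}$, $a_i$ and $b_i$ whose edges do not cross in $\PP_{n+2}$.

If $M$ has a factor $\Delta'_{ij}$ with $i<j$, choose one with $j-i$ minimal. Every vertex between $i$ and $j$ lies on an edge of $M$, and that edge would be shorter. So $j=i+1$. Since $\Delta'_{i,i+1}=\phi_{i,i+1}$, we get $M\in\mathfrak j$. If $M$ involves only $a$'s or only $b$'s, it is some $\phi_f$.

Finally, let $M$ be a monomial in the $a$'s and $b$'s which involves both. By the first relation in \eqref{pl}, such a monomial depends only on its multidegree and its number of $b$'s. So we can write $M=a_ib_jM_{ij}$ for all $i\ne j$, with $M_{ij}=M_{ji}$. For $3\le j\le n$ the monomial $M_{1j}$ has a factor $a_{j-1}$ or $b_{j-1}$, and \eqref{pl} gives
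\[
\Delta_{1j}M_{1j}=\Delta_{1,j-1}M_{1,j-1}+\Delta_{j-1,j}M_{j-1,j}.
\]
Hence $\sum_{i\bmod n}\Delta_{i,i+1}M_{i,i+1}=0$, and so $nM=\sum_{i\bmod n}\phi_{i,i+1}M_{i,i+1}\in\mathfrak j$.
\end{proof}

The residue argument of Theorem \ref{facetA} does not count facets in type D. There the variables have two different degrees, so the leading coefficient at the pole weights each facet by $2$ to the power of its number of diameters. The problem of finding a sieving polynomial for the unweighted facets \cite[Open Problem 9.2]{CLS} is not settled here in type D.

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns, J.~Herzog, On the computation of $a$-invariants, Manuscripta Math. 77 (1992) 201--213.

\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e, C.~Stump, Subword complexes, cluster complexes, and generalized multi-associahedra, J. Algebraic Combin. 39 (2014) 17--51; arXiv:1108.1776.

\bibitem{EF} S.-P.~Eu, T.-S.~Fu, The cyclic sieving phenomenon for faces of generalized cluster complexes, Adv. Appl. Math. 40 (2008) 350--376.

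\bibitem{FZ} S.~Fomin, A.~Zelevinsky, Cluster algebras II: finite type classification, Invent. Math. 154 (2003) 63--121.

\bibitem{FZY} S.~Fomin, A.~Zelevinsky, Y-systems and generalized associahedra, Ann. Math. 158 (2003) 977--1018.

\bibitem{HKP} S.~Hopkins, J.~Kim, S.~Pfannerer, Cyclic sieving for staircase plane partitions via crystals and electrical networks, arXiv:2607.14028 (2026).

\bibitem{Jo} J.~Jonsson, Generalized triangulations and diagonal-free subsets of stack polyominoes, J. Combin. Theory Ser. A 112 (2005) 117--142.

\bibitem{JW} J.~Jonsson, V.~Welker, A spherical initial ideal for Pfaffians, Illinois J. Math. 51 (2007) 1397--1407.

\bibitem{KM} A.~Knutson, E.~Miller, Subword complexes in Coxeter groups, Adv. Math. 184 (2004) 161--176.

\bibitem{Kr} C.~Krattenthaler, The major counting of nonintersecting lattice paths and generating functions for tableaux, Mem. Amer. Math. Soc. 115 (1995), no.~552.

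\bibitem{Mac} I.~G.~Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{PS} V.~Pilaud, F.~Santos, Multitriangulations as complexes of star polygons, Discrete Comput. Geom. 41 (2009) 284--317.

\bibitem{Pr} R.~A.~Proctor, Odd symplectic groups, Invent. Math. 92 (1988) 307--332.

\bibitem{RSW} V.~Reiner, D.~Stanton, D.~White, The cyclic sieving phenomenon, J. Combin. Theory Ser. A 108 (2004) 17--50.

\bibitem{Rh} B.~Rhoades, Cyclic sieving and cluster multicomplexes, arXiv:1005.2561 (2010).

\bibitem{RW} M.~Rubey, B.~W.~Westbury, A combinatorial approach to classical representation theory, arXiv:1408.3592; Combinatorics of symplectic invariant tensors, arXiv:1504.02586.

\bibitem{Sa} B.~E.~Sagan, The cyclic sieving phenomenon: a survey, in: Surveys in Combinatorics 2011, Cambridge University Press; arXiv:1008.0790.

\bibitem{Sb} E.~Sbarra, Upper bounds for local cohomology for rings with given Hilbert function, Comm. Algebra 29 (2001) 5383--5409.

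\bibitem{SS} L.~Serrano, C.~Stump, Maximal fillings of moon polyominoes, simplicial complexes, and Schubert polynomials, Electron. J. Combin. 19 (2012), Paper 16.

\bibitem{SW} D.~Soll, V.~Welker, Type-B generalized triangulations and determinantal ideals, Discrete Math. 309 (2009) 2782--2797.

\bibitem{We} J.~Weyman, Cohomology of Vector Bundles and Syzygies, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
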